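# On the two-body problem for extended stars in general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the equations of motion of two non-spinning fluid stars, of finite radius and arbitrary compactness, at the third post-Newtonian (3PN) order, in harmonic coordinates that are regular inside the matter. They have the form known for point masses, but contain no arbitrary constant: the two length scales in the 3PN logarithms are given explicitly in terms of the stellar interiors. The structure-dependent terms recently discussed by Will therefore do not cancel, but they amount to a displacement of the centres. We compute how this displacement depends on the structure through the 4.5PN order, where three constants per star suffice.

**Sur le problème des deux corps pour des étoiles étendues en relativité générale**

**Résumé.** Nous obtenons les équations du mouvement de deux étoiles fluides à l'ordre 3PN, dans des coordonnées harmoniques partout régulières. Les deux échelles de longueur arbitraires du problème ponctuel sont fixées par la structure interne. Jusqu'à l'ordre 4.5PN, celle-ci n'intervient que par un déplacement explicite des centres.

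---

The two bodies of this note are stars, that is, self-gravitating balls of perfect fluid. Their problem of motion involves two choices that point masses allow one to ignore. We must say which point of each star is followed, and we must use coordinates that remain regular across the matter. Once this is done in harmonic coordinates, no regularization is needed and no constant is left free. The acceleration of each star is a definite function of the positions, the velocities and the internal structure, and our aim is to find it.

For point masses, the 3PN acceleration and Lagrangian in harmonic coordinates are Eqs. (1)–(6) and (10)–(14) of Ref. [1], based on Ref. [2]. They contain an undetermined number $\lambda$ and two arbitrary lengths $r'_1$, $r'_2$. Dimensional regularization [3,4] and a surface-integral method [5] gave $\lambda=-1987/3080$, while the lengths remained free gauge parameters. The point-mass dynamics has since been carried to the 4PN [6], 5PN [7] and 6PN [8] orders.

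For extended bodies, explicit results stop much earlier. Kopeikin [9] reached the 2.5PN order, and Mitchell and Will [10] verified at the 2PN order that a class of self-energy terms is absorbed in the masses. Two independent attempts at the 3PN order, described by Will [11], met terms that depend on the density profile and stay finite when the radii tend to zero. Forty structure coefficients were identified in one of them, and neither was completed. Will asks whether these terms cancel, can be absorbed in the masses and positions, or are physical. According to Ref. [11], Blanchet and Esposito-Farèse had conjectured that a change of coordinates removes them. Damour's effacing argument [12], and its field-theory version [13], imply that they cannot be observable. These arguments do not, however, give the equations obeyed by the centres of the stars. We derive those equations here.

We set $G=c=1$ and regard the separation $r_{12}$ as of order one. The gravitational masses $m_a$, the areal radii $R_a$ and the squared velocities are of order $\eta\ll1$. An $n$PN term is of relative order $\eta^n$, logarithms not being counted, and we do not expand in the compactness $m_a/R_a$. The stars are stable, barotropic and irrotational, they carry no free oscillation, and there is no incoming radiation. As is usual in this subject, we assume that matched inner and outer expansions exist, and we treat them as formal series. The notation follows Ref. [1]: $n_{12}^i$ points from star 2 to star 1, $v_{12}^i=v_1^i-v_2^i$, and parentheses denote scalar products.

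The structure enters through the equilibrium metric of an isolated star,

$$
ds^2=-e^{2\Phi}d\tau^2+e^{2\Lambda}d\varrho^2+\varrho^2d\Omega^2 ,\tag{1}
$$

with $e^{2\Phi}=e^{-2\Lambda}=1-2m/\varrho$ outside. Let $w(\varrho)$ and $f(\varrho)$ be the solutions, regular at the centre, of

$$
\big(\varrho^2e^{\Phi-\Lambda}w'\big)'=\varrho^2e^{\Lambda-\Phi},\qquad
\big(\varrho^2e^{\Phi-\Lambda}f'\big)'=2e^{\Phi+\Lambda}f ,\tag{2}
$$

normalized by $w(0)=0$ and $f/\varrho\to1$ at infinity. Integrating outside the star defines three constants $\mu$, $\kappa$ and $\beta$:

$$
\begin{aligned}
\varrho(\varrho-2m)\,w'&=\frac{\varrho^3}{3}+m\varrho^2+4m^2\varrho+8m^3\ln\Big(\frac{\varrho}{m}-2\Big)-\mu ,\\
w&=\frac{\varrho^2}{6}+\frac53m\varrho+\frac{22}{3}m^2\ln\frac{\varrho}{m}-\kappa+O\Big(\frac{\ln\varrho}{\varrho}\Big),\\
f&=\varrho-m+\beta\,q_1(\varrho).
\end{aligned}\tag{3}
$$

Here $q_1=3m^{-2}Q_1(\varrho/m-1)\sim\varrho^{-2}$, with $Q_1$ a Legendre function. The constant $\beta$ is familiar from studies of a single static star in harmonic coordinates [14].

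Let $z_a^i(t)$ be the position of the centre of star $a$, where the pressure is maximal. Our first result is that, *through the 3.5PN order, the centres obey the point-mass equations of motion, with the 3PN term of Ref. [1] evaluated for*

$$
\lambda=-\frac{1987}{3080},\qquad
\ln\frac{r'_1}{m_1}=\frac{3}{22\,m_1^2}\Big(\kappa_1-\frac{\beta_2}{m_2}\Big)-\frac{7841}{9240},\tag{4}
$$

*and likewise for $1\leftrightarrow2$.* The same holds for the centres of baryonic mass used in Refs. [10,11], provided $\kappa$ is replaced by $\kappa+\langle w\rangle$, the average being taken over the baryons of the star.

Equivalently, let $\bar a_1^i$ be the point-mass acceleration with this $\lambda$ and with $r'_a=m_ae^{-7841/9240}$. Put $\sigma_1=\beta_2-m_2\kappa_1$ and $\sigma_2=\beta_1-m_1\kappa_2$. Then

$$
a_1^i=\bar a_1^i+\frac{3\sigma_1}{r_{12}^4}\Big[\big(5(n_{12}v_{12})^2-v_{12}^2\big)n_{12}^i-2(n_{12}v_{12})v_{12}^i\Big]+\frac{2(m_1\sigma_1-m_2\sigma_2)}{r_{12}^5}\,n_{12}^i .\tag{5}
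$$

Our second result concerns the next two orders. Take two binaries with the same masses but different structures, and denote the differences between them by $\Delta$. *The motions of their centres are mapped onto each other, through the 4.5PN order, by*

$$
\begin{aligned}
\Delta z_1^i={}&\Delta\kappa_1\Big(1+v_1^2+\frac{2m_2}{r_{12}}\Big)a_1^i
+\frac{\Delta\beta_2}{r_{12}^2}\Big[\Big(1-\frac32(n_{12}v_2)^2\Big)n_{12}^i-(n_{12}v_2)v_{12}^i\Big]\\
&+(\Delta\mu_2-4\Delta\beta_2)\frac{m_1}{r_{12}^3}\,n_{12}^i
-\sum_{b=1,2}\Big(\Delta\mu_b-\frac23\Delta\beta_b\Big)\frac{da_b^i}{dt}+O(\eta^5),
\end{aligned}\tag{6}
$$

*and $1\leftrightarrow2$,* where $a_1^i$ includes its 1PN correction.

The derivation has four steps. The idea is to separate the geometry from the harmonic coordinates, which are four scalar fields living on it.

(I) *The geometry outside the stars does not depend on their structure below the 5PN order.* This is Damour's argument [12]. We repeat it at finite radius, since the same counting is needed in step (II).

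Around each star we expand the metric about (1). Time derivatives are small, $\partial_\tau=O(\eta^{1/2})$. We use the following facts about linear perturbations in vacuum [15]. A perturbation with $\ell=0$ is a constant change of mass. An odd-parity one with $\ell=1$ is a constant spin. An even-parity one with $\ell=1$ is pure gauge, whatever its time dependence. Nothing outside can therefore drive these modes at linear order, and by our assumptions they are absent. The only data of the inner problem are the tidal moments $T_L(\tau)$ with $\ell\ge2$, which multiply the solutions growing like $\varrho^\ell$. They are produced by the companion, and are $O(\eta)$ or smaller.

At each order of the iteration, the solution outside the star has three parts. The first is a particular solution built from the lower orders, which we choose by a fixed rule involving only the exterior field. The second is a growing homogeneous solution, fixed by matching to the outer field. The third is a homogeneous solution decaying like $\varrho^{-\ell-1}$, whose coefficient is fixed by regularity at the centre. Only these last coefficients carry information about the interior. By dimensional analysis, each is a sum of rotationally covariant products

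$$
c\,R^{\,1+\ell+\ell_1+\dots+\ell_k+j}\;\partial_\tau^{\,j}\;T_{L_1}\cdots T_{L_k}.\tag{7}
$$

The $j$ derivatives may be distributed in any way, and the number $c$ depends on the compactness and the equation of state. For $k=1$ we must have $\ell=\ell_1\ge2$, so (7) is $O(\eta^6)$. For $k\ge2$ it is $O(\eta^7)$.

The outer field is determined by the masses and these coefficients, and is polynomial in them. The force on each star is a surface integral of that field in vacuum [16]. A change of structure at fixed masses thus changes the outer field by $O(\eta^6)$ and the forces by $O(\eta^7)$. Since the Newtonian force is $O(\eta^2)$, the vacuum regions of the two binaries are isometric up to 5PN effects.

(II) *The coordinates depend on the structure through three constants only.* Each harmonic coordinate $X^\mu$ solves the scalar wave equation $\Box X^\mu=0$. For a scalar the modes $\ell=0$ and $\ell=1$ are not trivial, and this is how the structure enters.

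Let $\psi_L(\tau)$ be the coefficients of the growing solutions in one of the $X^\mu$. Then $\psi$ and $\psi_i$ are $O(1)$. The moments $\psi_L$ with $\ell\ge2$ are $O(\eta)$, and so is $\partial_\tau^2\psi$. A decaying coefficient again has the form (7), with the first factor replaced by $\psi_{L_1}$.

Suppose first that there is no tidal factor. Then $\ell_1=\ell$. Also $j$ is even, because the wave operator of (1) contains only $\partial_\tau^2$. For $\ell=0$ we have $j\ge2$, because a constant is an exact solution. This leaves $R^3\psi_i$ and $R^3\partial_\tau^2\psi$, all other terms being $O(\eta^6)$. With one tidal factor we need $\ell+\ell_1\ge2$, so the term is at most $R^5T=O(\eta^6)$. Terms with more tidal factors are smaller.

The central value of $X^\mu$ is a similar sum of scalars, with one power of $R$ fewer. In that sum only $\psi$ and $R^2\partial_\tau^2\psi$ exceed $O(\eta^6)$.

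All the terms that survive are obtained from the wave equation on the unperturbed metric (1). If $N^i$ is the unit radial vector, they are

$$
X^\mu=z^\mu(\tau)+\frac{d^2z^\mu}{d\tau^2}\,w(\varrho)+e_i^\mu(\tau)\,N^if(\varrho)+\dots ,\tag{8}
$$

where $w$ and $f$ satisfy (2), and the omitted terms have $\ell\ge2$ or are of higher order. Matching to the outer field identifies $\tau$ with the proper time of the regular part of the metric. It identifies $e_i^\mu$ with a triad of that metric, orthogonal to the four-velocity $u^\mu$. For two stars of equal mass, (3) gives in the exterior

$$
\Delta w=-\Delta\kappa+\Delta\mu\,q_0,\qquad \Delta f=\Delta\beta\,q_1,\qquad q_0=-\frac1{2m}\ln\Big(1-\frac{2m}{\varrho}\Big).\tag{9}
$$

Equation (8) also locates the centre of baryonic mass. A fluid element carries a fixed baryon number, and keeps its labels $(\varrho,N^i)$ up to a tidal displacement $O(\eta^4)$. Averaging (8) over the elements removes the terms with $\ell\ge1$. Taking the average at fixed $t$, rather than at fixed $\tau$, adds terms of order $R^2v^2a=O(\eta^4)$. The centre of baryonic mass is therefore at $z^i+\langle w\rangle a^i+O(\eta^4)$, which gives the replacement of $\kappa$ announced after (4).

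(III) *The difference between the two coordinate systems is a retarded wave.* We identify the vacuum regions of the two binaries by the isometry of step (I), and set $\xi^\mu=\Delta X^\mu$. This field solves the wave equation and, after removal of a Poincaré transformation, has no incoming part. By (8) and (9), its singular part at each star is that of a monopole and a dipole at rest in the local inertial frame. Hence

$$
\sqrt{-g}\,\Box\xi^\mu=-4\pi\sum_b\bigg[\Delta\mu_b\,\frac{d^2z_b^\mu}{d\tau^2}\frac{\delta_b}{u_b^0}-\Delta\beta_b\,\partial_\nu\Big(\frac{P_b^{\mu\nu}\delta_b}{u_b^0}\Big)\bigg],\tag{10}
$$

where $\delta_b=\delta^3(\mathbf x-\mathbf z_b)$ and $P^{\mu\nu}=e_i^\mu e_i^\nu=g^{\mu\nu}+u^\mu u^\nu$.

Since $\xi^\mu=O(\eta^3)$, we need it only to the relative 1.5PN order. At that order, in harmonic coordinates, $\sqrt{-g}\,\Box=\nabla^2-\partial_t^2$. The regular metric at star 2 is that of the potential $U=m_1/r_{12}$, so that

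$$
P_2^{ij}/u_2^0=\Big(1-3U-\tfrac12v_2^2\Big)\delta^{ij}+v_2^iv_2^j,\qquad P_2^{0i}=v_2^i .
$$

The spatial part of the bracket in (10) then reduces, for star 2, to

$$
(\Delta\mu_2-\Delta\beta_2)\,a_2^i\,\delta_2-\Delta\beta_2\Big(1-3U-\tfrac12v_2^2\Big)\partial_i\delta_2 .
$$

Expanding the retarded integral, with $r_2=|\mathbf x-\mathbf z_2|$, we find

$$
\begin{aligned}
\xi^i_{(2)}={}&-\Delta\beta_2\Big[\Big(1-3U-\tfrac12v_2^2\Big)\partial_i\frac1{r_2}+\frac12\partial_t^2\partial_ir_2\Big]
+(\Delta\mu_2-\Delta\beta_2)\frac{a_2^i}{r_2}-\Big(\Delta\mu_2-\frac23\Delta\beta_2\Big)\frac{da_2^i}{dt},\\
\xi^0_{(2)}={}&-\Delta\beta_2\,v_2^i\,\partial_i\frac1{r_2}.
\end{aligned}\tag{11}
$$

The regular part of $\xi^\mu$ at star 1 consists of $\xi^\mu_{(2)}$ and of the last, spatially uniform, term of $\xi^i_{(1)}$. The other terms of $\xi^\mu_{(1)}$ are singular. When re-expanded in the inner coordinates, they give terms in $\varrho^0$ that are odd in $N^i$ at this order, and so do not affect the monopole. Comparing the constant monopole terms in (8) and (9) gives

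$$
\Delta z_1^\mu(\tau)=\xi^\mu_{\rm reg}+\Delta\kappa_1\frac{d^2z_1^\mu}{d\tau^2}.
$$

To pass to fixed coordinate time, we subtract $v_1^i$ times the time component. The last term then becomes $\Delta\kappa_1(u_1^0)^2a_1^i$. Inserting (11) and $a_2^i=m_1n_{12}^i/r_{12}^2$ yields (6).

(IV) *A regularized point mass behaves like a star with definite values of $\kappa$ and $\beta$.* Steps (I)–(III) carry over to $d=3+\varepsilon$ space dimensions. For generic $d$ the growing and decaying series involve different powers of $\varrho$, a separation exploited in Ref. [17]. The dimensionally regularized point mass is then the solution in which all decaying coefficients other than the mass vanish. We assume, as in other applications of this regularization, that the expansion commutes with the limit $d\to3$. One of the two binaries in our comparison can thus be made of point masses.

We need the following result of Ref. [4], Theorem 2 and Eq. (1.13). Write the bare world-line as $y^i+\zeta^i$, with

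$$
\zeta^i=\frac{11}{3}m^2\Big[\frac1\varepsilon-2\ln\frac{r'\bar q^{1/2}}{\ell_0}-\frac{327}{1540}\Big]a^i .\tag{12}
$$

Here $\ell_0$ is the regularization scale, $\bar q=4\pi e^{\gamma_E}$, and $a^i$ is the Newtonian acceleration in $d$ dimensions. Then, as $\varepsilon\to0$, $y^i$ obeys the equations of Ref. [1] with $\lambda=-1987/3080$.

The background is now $e^{2\Phi}=e^{-2\Lambda}=1-2M\varrho^{2-d}$, where

$$
M=\frac{2(d-2)}{d-1}\,\frac{\Gamma(d/2-1)}{\pi^{d/2-1}}\,m\,\ell_0^\varepsilon=m\,\ell_0^\varepsilon\Big[1+\frac\varepsilon2(1-\ln\bar q)+O(\varepsilon^2)\Big].
$$

The dipole function is $x^{1/(d-2)}$ times a series in $x^{-2}$, where $x=\varrho^{d-2}/M-1$. At $d=3$ the decaying solution is smaller by the odd power $x^{-3}$, so there is no resonance. Thus $f\to\varrho-m$, and $\beta=0$.

The monopole equation is $(\varrho^{d-1}e^{2\Phi}w')'=\varrho^{d-1}e^{-2\Phi}$. Integrating it term by term gives

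$$
w=\sum_{j\ge0}\frac{H_j\,(2M)^j\varrho^{2-j(d-2)}}{2-j(d-2)},\qquad H_j=\sum_{k=0}^j\frac1{d-k(d-2)} .
$$

The terms $j=0,1$ tend to the first two terms of $w$ in (3). Those with $j\ge3$ decay; their pole is a contribution to $\mu$, which matters only at the 4PN order. Since $H_2=\frac{11}6+\frac89\varepsilon+O(\varepsilon^2)$, the term $j=2$ equals

$$
-\frac{11}{3}m^2\Big[\frac1\varepsilon-2\ln\frac{\varrho\,\bar q^{1/2}}{\ell_0}+\frac{49}{33}\Big]+O(\varepsilon).
$$

In (8) this multiplies $a^i$ and is added to (12). The pole, $\bar q$ and $\ell_0$ all cancel. Comparison with (3) shows that $y^i$ plays the role of the centre of a star with

$$
\kappa_{\rm pm}=\frac{22}{3}m^2\ln\frac{r'}{m}+\frac{7841}{1260}m^2,\qquad\beta_{\rm pm}=0 .\tag{13}
$$

The leading part of (6) now reads

$$
z_1^i-y_1^i=\big[\beta_2-m_2(\kappa_1-\kappa_{{\rm pm},1})\big]\frac{n_{12}^i}{r_{12}^2}+O(\eta^4).
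$$

It vanishes precisely when $r'_1$ has the value (4), which establishes our first result. If instead we choose $\kappa_{\rm pm}=0$, the shift is $\delta_1^i=\sigma_1n_{12}^i/r_{12}^2$, and $\delta_2^i=-\sigma_2n_{12}^i/r_{12}^2$. It changes the acceleration by

$$
\frac{d^2\delta_1^i}{dt^2}+(\delta_1^j-\delta_2^j)\,\partial_j\Big(\frac{m_2n_{12}^i}{r_{12}^2}\Big),
$$

which is the correction in (5). Setting $\sigma_1=-\frac{22}3m_1^2m_2\ln r'_1$ and $1\leftrightarrow2$ in that correction reproduces the dependence on $r'_1$ and $r'_2$ of Eq. (6) of Ref. [1], with its coefficients $110$, $-22$, $-44$ and $\pm44/3$.

The constant in (4) can be checked in three dimensions, without any regularization. Let body 2 be a light particle on a circular orbit of areal radius $\varrho_2$ around a star of mass $m=m_1$. Put $x=m/\varrho_2$ and $\Omega^2=m/\varrho_2^3$. At first order in $m_2$, only the even-parity dipole perturbation of the metric contributes to the monopole of $X^i$.

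This perturbation is known exactly [15,18]. It vanishes for $\varrho<\varrho_2$. For $\varrho>\varrho_2$ it is generated by a gauge vector with radial component $\varrho\,(bN)/(\varrho-2m)$ and angular components $\nabla^A(bN)/(\varrho-2m)$, where

$$
b^i=\frac{m_2}{m}\,\varrho_2\,\frac{(1-2x)^2}{\sqrt{1-3x}}\;n_{12}^i .
$$

At the orbit $g_{\tau\tau}$ is continuous, and $\ln g_{\varrho\varrho}$ jumps by $-6m(bN)/(\varrho-2m)^2$.

Let $\psi_-$ and $\psi_+$ be the regular and outgoing spherical scalar waves of frequency $\Omega$, with $\psi_-(0)=1$. Inside the orbit the monopole of $X^i$ is $z_1^i\psi_-$. Outside it is $Sb^i$ plus a multiple of $\psi_+$, where $S=(\varrho f'+2f)/[3(\varrho-2m)]$. Continuity of $X^i$ and of $\sqrt{-g}\,g^{\varrho\varrho}\partial_\varrho X^i$ at $\varrho_2$ gives

$$
\big(\psi_-\psi_+'-\psi_-'\psi_+\big)\,z_1^i=\Big[S\psi_+'-\Big(S'+\frac{mf'}{(\varrho-2m)^2}\Big)\psi_+\Big]b^i .\tag{14}
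$$

At the 3PN order $\beta_1$ drops out of (14). It only relabels the radius of the particle, as required by (6), so we may set $f=\varrho-m$. With $L=\ln(\varrho/m)$, iteration of the wave equation gives $\psi_-=1-\Omega^2w+\dots$ and

$$
\psi_+=q_0-\Omega^2\Big[\frac\varrho2+4mL-\frac{m^2}{\varrho}\Big(\frac{46}3+\frac{22}3L\Big)\Big]+\Omega^4\Big[\frac{\varrho^3}{24}+m\varrho^2\Big(\frac23L-\frac{19}{72}\Big)\Big]-\frac{\Omega^6\varrho^5}{720}+\dots
$$

We have omitted a multiple of $\psi_-$, which does not affect the radial part of $z_1^i$ at this order. After multiplication by $-\varrho(\varrho-2m)$, Eq. (14) becomes

$$
\Big[1+\Omega^2\Big(\kappa_1-\frac{49}{9}m^2\Big)\Big]z_1^i=\Big[1+\frac32x+\frac{43}8x^2+\Big(\frac{1223}{144}+\frac{22}3L\Big)x^3\Big]b^i .
$$

In terms of $r=\varrho_2-m$ and $\gamma=m/r$, this is

$$
z_1^i=\frac{m_2}{m}\,r\,n_{12}^i\Big[1+3\gamma^2+\Big(\frac12+\frac{22}3\ln\frac rm-\frac{\kappa_1}{m^2}\Big)\gamma^3\Big].\tag{15}
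$$

On the other hand, keep the terms linear in $m_2$ in Eqs. (2)–(6) of Ref. [1], with $v_1=0$, $(n_{12}v_2)=0$ and $v_2^2=\gamma(1+\gamma)^{-3}$. The radial acceleration is

$$
a_1^i=-\frac{m_2}{r^2}\,n_{12}^i\Big[1-3\gamma+9\gamma^2+\Big(\frac{22}3\ln\frac r{r'_1}-\frac{31151}{1260}\Big)\gamma^3\Big].
$$

Dividing by $-\Omega^2$ gives (15) again, with $\frac{22}3\ln(r/r'_1)-\frac{7211}{1260}$ as the coefficient of $\gamma^3$. The two expressions agree if and only if

$$
\kappa_1=\frac{22}3m^2\ln\frac{r'_1}{m}+\frac{7841}{1260}m^2 .
$$

This is (13), obtained now without using (12).

To make contact with direct post-Newtonian calculations, we expand in the compactness $C=m/R$. For $\beta$ it is convenient to use the isotropic radius $\bar r$ and the function $A=e^\Phi\varrho/\bar r$. The Einstein equations give $A=1-m^2/4\bar r^2$ outside, and inside

$$
\frac{d}{d\bar r}\Big(\bar r^3\frac{dA}{d\bar r}\Big)=16\pi pA\,\varrho^2\,\bar r .
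$$

The harmonic condition is $\partial_j(A\,\partial_jX^i)=0$. To first order in $1-A=O(C^2)$, it is solved by $X^i=\bar x^i+\partial_i\chi$ with $\nabla^2\chi=1-A$. Reading off the $\bar r^{-2}$ term and integrating twice by parts, we get

$$
\beta=-\frac43\int p\,e^{\Phi}\,\bar r^2\,dV+O(C^4R^3),\tag{16}
$$

where $dV$ is the proper volume element.

Consider for example an incompressible star, and put $s=\varrho/R$. The interior Schwarzschild solution and (2) give

$$
\begin{aligned}
e^{\Lambda-\Phi}&=1+\tfrac12C(3+s^2)+C^2(3+s^4)+\dots,\\
p\,e^\Phi&=\frac{3m^2}{8\pi R^4}(1-s^2)\Big[1+\tfrac12C(1+s^2)+\dots\Big],\\
\bar r&=\varrho\Big[1-\tfrac12C(3-s^2)+\dots\Big],\\
\frac{w}{R^2}&=\frac{s^2}6+C\Big(\frac{s^2}2+\frac{s^4}{15}\Big)+C^2\Big(\frac{11}8s^2+\frac{s^4}{10}+\frac{221}{2520}s^6\Big)+\dots
\end{aligned}
$$

Matching to (3), averaging with the weight $e^\Lambda s^2ds$, and using (16), we obtain

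$$
\begin{aligned}
\kappa&=\frac32mR+m^2\Big(\frac{22}3\ln\frac Rm+\frac{61}{36}\Big)+\dots, &
\beta&=-\frac4{35}m^2R+\frac8{63}m^3+\dots,\\
\langle w\rangle&=\frac{R^2}{10}+\frac{17}{50}mR+\frac{89647}{94500}m^2+\dots, &
\mu&=\frac25mR^2+\frac{20}7m^2R+\dots
\end{aligned}\tag{17}
$$

The leading term of $\langle w\rangle$ is $\frac16\langle\varrho^2\rangle$, as follows also from the 1PN transformation to the local frame of a body [19]. The logarithm of $m$ cancels between (4) and (17), leaving $\ln(r_{12}/R)$ in the acceleration.

We can now answer the question of Ref. [11]. A term of order $1/c^6$ that scales as $R^{-k}$ is of relative order $\eta^{3-k}$, so all such terms with $k\ge0$ are accounted for by (5). When the pressure is included and gravitational masses are used, none with $k>0$ remains. Those with $k=0$ do not cancel. Their coefficients, however numerous at intermediate stages, combine into two numbers per star: the $m^2$ term of $\kappa+\langle w\rangle$ and the $m^3$ term of $\beta$. The values of these two numbers depend on which radius is used in the expansion, whereas $\kappa$, $\langle w\rangle$ and $\beta$ do not. For instance, with areal radii, (17) adds

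$$
\frac{8}{21}\,\frac{G^3m_2^3}{c^6r_{12}^4}\Big[\big(5(n_{12}v_{12})^2-v_{12}^2\big)n_{12}^i-2(n_{12}v_{12})v_{12}^i\Big]
$$

to the acceleration of star 1. This is comparable to the point-mass terms in $G^3m_2^3$, yet it is only the effect of a shift.

Finally, the 3PN Lagrangian of Ref. [1] applies to stars once the constants (4) are inserted. For a circular orbit, the structure changes the squared orbital frequency at given separation by the relative amount $3(\sigma_1+\sigma_2)/r_{12}^3$. The binding energy as a function of the frequency is unchanged. Equation (6) extends this conclusion to the 4.5PN order, and gives the equations of motion of any pair of stars from those of any other pair with the same masses. We have not computed the structure-independent shift that relates, at the 4PN order, the centres of the stars to the variables of the published point-mass equations.
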